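\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\G{{\mathcal G}}
\def\Sol{{\bf Sol}}
\def\Ss{{\bf S}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Displacement below Ma\~n\'e's critical value]{Displacement below Ma\~n\'e's critical value and the entropy of magnetic flows on $\Sol$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sublevel set of a convex Hamiltonian on a twisted cotangent bundle is stably displaceable exactly when its energy lies below Ma\~n\'e's critical value of the universal cover. This answers a question of Butler and Paternain. If the base has zero Euler characteristic and dimension at least four, no stabilization is needed. In every dimension we determine the twisted cotangent bundles all of whose compact subsets are displaceable. We also give a closed formula for the Liouville entropy of magnetic flows on $\Sol$-manifolds, which shows that it increases strictly with the intensity.
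\end{abstract}

\maketitle

\section{Introduction}

A closed 2-form $\sigma$ on a closed connected manifold $M$ of dimension $n\geq2$ defines the twisted symplectic form
\[\omega_\sigma:=d\lambda-\tau^*\sigma\]
on the cotangent bundle $\tau:T^*M\to M$, where $\lambda$ is the Liouville form. A compact set $K\subset T^*M$ is {\it displaceable} if some compactly supported Hamiltonian diffeomorphism moves it off itself. It is {\it stably displaceable} if its product $K\times S^1$ with the zero section of $T^*S^1$ is displaceable in $T^*M\times T^*S^1$.

Let $H:T^*M\to\R$ be continuous and fibrewise convex, with compact sublevel sets $K_k:=\{H\leq k\}$. Every Tonelli Hamiltonian is of this kind. A tilde will denote the lift of an object to the universal cover $\wt M$. {\it Ma\~n\'e's critical value} is
\[c=c(H,\sigma):=\inf_{d\theta=\wt\sigma}\;\sup_{x\in\wt M}\wt H(x,\theta_x).\]
The infimum is over smooth 1-forms on $\wt M$, and we set $c=\infty$ if $\wt\sigma$ is not exact. Thus $c<\infty$ precisely when $\wt\sigma$ has a bounded primitive. The set $K_k$ projects onto $M$ precisely when $k\geq e_0:=\max_x\min_pH(x,p)$, and $e_0\leq c$.

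For the kinetic energy $H=\frac12|p|^2$ of a metric $g$, Schlenk \cite{Sc} considered the supremum $d(g,\sigma)$ of the energies $k$ for which $K_k$ is stably displaceable. It is positive when $\sigma\neq0$, by theorems of Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Po}. Butler and Paternain \cite[\S4.2]{BP} asked whether $d(g,\sigma)$ always equals the critical value $c(g,\sigma)$ of this Hamiltonian. The inequality $d\leq c$ was proved by Cieliebak, Frauenfelder and Paternain \cite{CFP} when $M$ admits a metric of negative curvature, and by Merry \cite{Me} without that assumption. In the other direction, apart from the low energies just mentioned, displacement is known for $k<e_0$ \cite[Theorem 1.4]{AB} and in various homogeneous examples \cite{BP,CFP}. We know of no general result that reaches $c$. Our main theorem answers the question.

\medskip

\noindent{\bf Theorem A.} {\it The set $K_k$ is stably displaceable in $(T^*M,\omega_\sigma)$ if and only if $k<c(H,\sigma)$. In particular, $d(g,\sigma)=c(g,\sigma)$ for every metric $g$ and every closed 2-form $\sigma$.}

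\medskip

The new implication is displacement below $c$. For such energies there is a disc in $M$ whose magnetic flux exceeds a suitable length of its boundary. We move all the critical points of a function around the boundary of this disc, and use the differential of the function to displace the remaining fibres. The converse is Merry's theorem when $H$ is mechanical and $M$ is orientable; he also indicates the extension to Tonelli Hamiltonians. We include a short proof by generating functions that covers our setting.

Schlenk \cite[Theorem 1.1]{Sc} showed that the $\pi_1$-sensitive Hofer--Zehnder capacity of $K$ is at most four times the displacement energy of $K\times S^1$. Hence this capacity is finite on $K_k$ for all $k<c$, and it is finite on every compact set if $\wt\sigma$ has no bounded primitive. Groman and Merry \cite{GM} obtained the latter conclusion for orientable $M$ when $\wt\sigma$ is not exact, and they announce results for exact $\wt\sigma$ under a topological hypothesis. For Tonelli Hamiltonians, the resulting existence of contractible closed orbits at almost every energy below $c$ was already known \cite{Co,AB}.

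We next ask when the factor $T^*S^1$ can be dropped. Theorem B of \cite{BP} states that every compact set is displaceable if $[\sigma]\neq0$ and $M$ is a compact quotient by a lattice of a simply connected, completely solvable group with Lie algebra $\mathfrak g$, provided that the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is spanned by decomposable elements. Its authors expected the same for all solvable groups. More generally, one of the paradigms proposed in \cite{CFP} is that all energy levels below $c$ are displaceable when $\chi(M)=0$.

\medskip

\noindent{\bf Theorem B.} {\it
\begin{enumerate}
\item[(a)] Every compact subset of $(T^*M,\omega_\sigma)$ is displaceable if and only if $\chi(M)=0$ and $\wt\sigma$ has no bounded primitive.
\item[(b)] Let $n\geq4$ and $k\geq e_0$. Then $K_k$ is displaceable if and only if $\chi(M)=0$ and $k<c(H,\sigma)$.
\end{enumerate}}

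\medskip

Part (a) has no restriction on the dimension, and it covers all solvable groups; see Subsection \ref{ex}. We do not know whether the ``if'' part of (b) holds for $n=2,3$ when $c<\infty$. Proposition \ref{unstab} gives a sufficient condition for $n=3$.

Our last result concerns the dynamical half of \cite{BP}. Let $\Sol=\R^2\rtimes\R$ carry the left-invariant metric $e^{-2u}dy_0^2+e^{2u}dy_1^2+du^2$, and let $\varphi^s$ be the unit speed magnetic flow of $s\,dy_0\wedge dy_1$ on a compact quotient. Theorem A of \cite{BP} expresses the Liouville entropy $h_\mu(\varphi^s)$ through time averages of a reduced flow, and shows that it is positive for $s>0$ and tends to $1/2$. Monotonicity in $s$ was observed there numerically.

\medskip

\noindent{\bf Theorem C.} {\it For every $s>0$,
\[h_\mu(\varphi^s)=\frac2\pi\int_0^{\pi/2}\frac{s\,d\phi}{s+\sqrt{s^2+\sin^2\phi}}.\]
This function is real-analytic, strictly increasing and strictly concave on $(0,\infty)$. It equals $\frac2\pi s\log\frac1s+O(s)$ as $s\to0$, and $\frac12-\frac1{16s^2}+O(s^{-4})$ as $s\to\infty$.}

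\section{Preliminaries}

Let $D\subset\mathbb C$ be the closed unit disc and $S^1=\R/\Z$. A {\it disc} is a smooth map $u$ defined on $D$, with boundary $\partial u(r):=u(e^{2\pi ir})$. The reverse of a loop $\gamma$ is $\bar\gamma$. Hamiltonian vector fields are defined by $\iota_{X_F}\omega=-dF$.

In this section $N$ is a closed connected manifold with a closed 2-form $\sigma$. Later it will be $M$ or $M\times S^1$. A {\it gauge} for a compact set $K\subset T^*N$ is a continuous function $L:TN\to\R$, positively homogeneous of degree one on the fibres, such that
\[p(v)\leq L(x,v)\qquad\text{for all }(x,p)\in K,\ v\in T_xN.\]
It may take negative values. Given a gauge, we define the {\it length} of a curve and the {\it gain} of a disc by
\[\ell(\gamma):=\int L(\gamma,\dot\gamma),\qquad \G(u):=\int_Du^*\sigma-\ell(\partial u).\]
Both are continuous in the $C^1$ topology.

The first lemma is a form of the known duality between the Hamiltonian and Lagrangian descriptions of the critical value \cite{CIPP,BuP}.

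\begin{Lemma}\label{dual}
If $e_0\leq k<c$, then $K_k$ has a gauge for which some disc has positive gain.
\end{Lemma}

\begin{proof}
By increasing $k$ we may assume $e_0<k<c$. Put
\[L(x,v):=\max\{p(v):\;H(x,p)\leq k\}.\]
This is upper semicontinuous by compactness. It is lower semicontinuous because, by convexity, $\{H<k\}$ is dense in each fibre of $K_k$. So $L$ is a gauge.

Suppose that $\G(u)\leq0$ for all discs. Discs with constant boundary show that $\sigma$ vanishes on $\pi_2(M)$, so $\wt\sigma=d\theta$ for some $\theta$. By Stokes' theorem, $\wt L-\theta$ has non-negative integral over every piecewise smooth loop in $\wt M$. Fix $x_0\in\wt M$, and let $w(x)$ be the infimum of $\int_\gamma(\wt L-\theta)$ over piecewise smooth paths from $x_0$ to $x$. Then $w$ is finite, and
\[w(y)-w(x)\leq\int_\gamma(\wt L-\theta)\]
for any path $\gamma$ from $x$ to $y$. Hence $w$ is locally Lipschitz and $\theta+dw\leq\wt L$ wherever $w$ is differentiable. As the fibres of $K_k$ are closed and convex, $\wt H(\theta+dw)\leq k$ almost everywhere.

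Choose $k'\in(k,c)$. Mollify $w$ in charts to get functions $w_j$, and set $w':=\sum\chi_jw_j$ for a locally finite partition of unity. Then
\[dw'=\sum\chi_j\,dw_j+\sum(w_j-w)\,d\chi_j.\]
If the mollifications are fine enough, convexity and continuity of $H$ give $\wt H(\theta+dw')\leq k'$ everywhere. This contradicts $k'<c$.
\end{proof}

All our displacements will be affine on the fibres. Let $\psi_t$, $t\in[0,1]$, be an isotopy of $N$ with $\psi_0={\rm id}$, generated by vector fields $X_t$. Put
\[\beta_t:=\int_0^t\psi_{t'}^*(\iota_{X_{t'}}\sigma)\,dt'.\]
For $S\in C^\infty(N)$ define
\begin{equation}\label{Phi}
\Phi_t(x,p):=\Big(\psi_t(x),\;\big(p+\beta_t(x)+t\,d_xS\big)\circ(d_x\psi_t)^{-1}\Big).
\end{equation}

\begin{Lemma}\label{lift}
On any compact set, $\Phi_1$ agrees with a compactly supported Hamiltonian diffeomorphism of $(T^*N,\omega_\sigma)$.
\end{Lemma}

\begin{proof}
Let $Y_t$ generate $\Phi_t$; it projects to $X_t$. Differentiating the identity $\Phi_t^*\lambda=\lambda+\tau^*(\beta_t+t\,dS)$ gives
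\[\mathcal L_{Y_t}\lambda=\tau^*\big(\iota_{X_t}\sigma+d(S\circ\psi_t^{-1})\big).\]
By Cartan's formula, $\iota_{Y_t}\omega_\sigma=-dF_t$ with $F_t(x,p)=p(X_t(x))-S(\psi_t^{-1}x)$. Now cut off $F_t$ away from the track of the compact set.
\end{proof}

The next proposition is our displacement criterion. Its averaging step is a standard case of Sullivan's duality \cite{Su}. Displacement by means of an auxiliary vector field is in the spirit of \cite{LS,Po}.

\begin{Proposition}\label{crit}
Let $K\subset T^*N$ be a compact set with a gauge $L$. Let $V$ be a vector field on $N$ whose invariant probability measures are all carried by finitely many non-constant closed orbits $\gamma_1,\dots,\gamma_m$. Suppose there is an isotopy $\psi_t$ with $\psi_0={\rm id}$ such that the cylinders $\Gamma_i(t,r):=\psi_t(\gamma_i(r))$ satisfy
\begin{equation}\label{ineq}
\int_{[0,1]\times S^1}\Gamma_i^*\sigma\;>\;\ell(\psi_1\circ\gamma_i)+\ell(\bar\gamma_i),\qquad i=1,\dots,m.
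\end{equation}
Then $K$ is displaceable in $(T^*N,\omega_\sigma)$.
\end{Proposition}

\begin{proof}
Consider the continuous function
\[a:=\beta_1(V)-L(d\psi_1V)-L(-V)\]
on $N$. Inequality (\ref{ineq}) says that $a$ has positive integral over a period of each $\gamma_i$. Choose a smooth $a_0<a$ with the same property. Then $a_0$ has positive mean for every invariant probability measure of the flow $\phi_t$ of $V$. It follows that, for some $T>0$, the average $\frac1T\int_0^Ta_0\circ\phi_t\,dt$ is positive everywhere. Otherwise longer and longer orbit segments would converge to an invariant measure with non-positive mean. Set
\[S:=\frac1T\int_0^T(T-t)\,a_0\circ\phi_t\,dt.\]
Integration by parts gives $dS(V)=-a_0+\frac1T\int_0^Ta_0\circ\phi_t\,dt$. Therefore $a+dS(V)>0$.

Use this $S$ in (\ref{Phi}). Let $(x,p)\in K$ and $\Phi_1(x,p)=(x',p')$. Since $p(V)\geq-L(-V)$,
\[p'(d\psi_1V)=p(V)+\beta_1(V)+dS(V)\geq L(d\psi_1V)+a+dS(V)>L(d\psi_1V).\]
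Thus $(x',p')\notin K$, and Lemma \ref{lift} concludes the proof.
\end{proof}

\section{Proof of Theorem A}

\subsection{Below the critical value}
Any finite subset of $M$ can be moved into a given non-empty open set by a diffeomorphism. So there is a Morse function with all its critical points in that open set.

If $k<e_0$, take such a function $f$ for the open set $M\setminus\tau(K_k)$. Fibrewise translation by a large multiple of $df$ displaces $K_k$, and hence also $K_k\times S^1$. This case is \cite[Theorem 1.4]{AB}.

Now let $e_0\leq k<c$. We proceed in three steps.

\begin{enumerate}
\item By Lemma \ref{dual}, $K_k$ has a gauge $L$ and there is a disc $u$ with $\G(u)>0$. Put $x_0:=u(0)$. There is a smooth family of diffeomorphisms $g_z$ of $M$, $z\in D$, with
\[g_0={\rm id},\qquad g_z(x_0)=u(z).\]
Indeed, embed $M$ in a Euclidean space. Let $g_z$ be the time-one map of the time-dependent vector field obtained by projecting the constant vector $\frac{d}{dt}u(tz)$ orthogonally to the tangent spaces of $M$. The curve $t\mapsto u(tz)$ is one of its orbits.

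\item The discs $u_x(z):=g_z(x)$ depend smoothly on $x$, and $u_{x_0}=u$. So $\G(u_x)>0$ for all $x$ in a neighbourhood $U$ of $x_0$. Choose a Morse function $f$ on $M$ whose critical points $x_1,\dots,x_m$ lie in $U$. On $N:=M\times S^1$, with circle coordinate $r$, put
\[V:=\nabla f+\partial_r.\]
The invariant measures of $V$ are carried by the closed orbits $\gamma_i(r)=(x_i,r)$.

\item Pull back $\sigma$ and $L$ to $N$ by the projection to $M$. The pulled-back $L$ is a gauge for $K_k\times S^1$, because the momentum conjugate to $r$ vanishes on this set. Consider the isotopy
\[\psi_t(x,r):=\big(g_{t\exp(2\pi ir)}(x),\,r\big).\]
The projection of the cylinder $\Gamma_i$ to $M$ is the disc $u_{x_i}$ in polar coordinates, and $\ell(\bar\gamma_i)=0$. Thus (\ref{ineq}) reads $\G(u_{x_i})>0$, which holds. By Proposition \ref{crit}, $K_k\times S^1$ is displaceable.
\end{enumerate}

The last step is a suspension of a contractible loop of diffeomorphisms. Entov and Polterovich \cite[Theorem 2.1]{EP} use suspensions of contractible Hamiltonian loops to obtain stable displacement in closed symplectic manifolds.

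\subsection{At and above the critical value}

\begin{Proposition}\label{rigid}
Let $K\subset T^*N$ be compact. If $\wt\sigma$ has a primitive $\theta$ on $\wt N$ whose graph lies in the lift of $K$, then $K$ is not displaceable.
\end{Proposition}

\begin{proof}
Fix a metric on $N$. Suppose that the time-one map of a compactly supported Hamiltonian $F_t$ displaces $K$. Translation by $\theta$ is a symplectomorphism from $(T^*\wt N,d\lambda)$ to $(T^*\wt N,\omega_{\wt\sigma})$. Put $E_t(x,p):=\wt F_t(x,p+\theta_x)$. Since $\theta$ is bounded, $|p|$ is bounded on the support of $E$, and there is $C>0$ with
\[|E_t|\leq C,\qquad|\partial_pE_t|\leq C,\qquad|p(\partial_pE_t)|\leq C.\]
The set $K$ and its image are compact and disjoint. Hence, for some $\eps>0$, the time-one map of $E$ sends the zero section into $\{|p|>\eps\}$.

Choose a smooth proper function $\rho:\wt N\to[0,\infty)$ with $|d\rho|\leq\eps$ which vanishes at some point $x_0$. Let $T>(4+\eps)C$, and let $\chi:\wt N\to[0,1]$ be compactly supported and equal to $1$ on $\{\rho\leq T\}$. Take a compact connected smooth domain containing the support of $\chi$ in its interior, and let $P$ be its double. If $\wt N$ is compact, take $P=\wt N$ instead. Extend $\rho$ from the domain to $P$, with values greater than $T$ outside the domain.

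We may regard $E':=\chi E$ as a compactly supported Hamiltonian on $T^*P$. Let $\Lambda$ be the image of the zero section under its time-one map. The action
\[A:=\int_0^1\big(p(\partial_pE'_t)-E'_t\big)\,dt\]
of the orbit ending at a point of $\Lambda$ defines a primitive of $\lambda|_\Lambda$, and $|A|\leq2C$.

By Sikorav's theorem \cite{Si}, $\Lambda$ has a generating function $Q:P\times\R^l\to\R$ that is quadratic at infinity. After adding a constant, we may assume that the values of $Q$ at its fibrewise critical points are the corresponding values of $A$. In particular, the min--max value of $Q(x_0,\cdot)$ is at most $2C$. Now take the min--max of $Q+\rho$ over the relative homology class of $\{x_0\}$ times the negative space of the quadratic form, as in \cite{Vi}. It is a critical value. It is also at most $2C$, since one may use cycles in the fibre over $x_0$.

We obtain a point $(x,-d_x\rho)\in\Lambda$ at which $A+\rho(x)\leq2C$, so that $\rho(x)\leq4C$. The orbit of $E'$ ending at this point projects to a curve of length at most $C$. This curve stays in $\{\rho<T\}$, where $\chi=1$. So the orbit is an orbit of $E$ from the zero section to $\{|p|\leq\eps\}$, a contradiction.
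\end{proof}

If $k>c$, the proposition applies to $K_k\times S^1\subset T^*(M\times S^1)$, with the primitive pulled back from $\wt M$. If $K_c\times S^1$ were displaceable, then by compactness $K_k\times S^1$ would be displaceable for $k$ slightly larger than $c$. Theorem A is proved.

\section{Proof of Theorem B}

Without the extra circle, the vector field for Proposition \ref{crit} must be found on $M$ itself. The following lemma is a variant of Wilson's theorem \cite{Wi}. We recall his plug construction, since we need some control of the closed orbits.

\begin{Lemma}\label{wilson}
If $n\geq3$ and $\chi(M)=0$, there is a vector field on $M$ whose invariant probability measures are all carried by finitely many non-constant closed orbits, and these orbits bound pairwise disjoint embedded discs.
\end{Lemma}

\begin{proof}
Let $B^j$ be the closed unit ball in $\R^j$. On $S^1\times B^{n-2}\times[-2,2]$, with coordinates $(r,y,z)$, consider
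\[W=a_1(y,z)\,\partial_r-a_2(y,z)\,y\cdot\partial_y+a_3(y,z)\,\partial_z.\]
We choose the smooth coefficients as follows:
\begin{itemize}
\item $a_1$ and $a_2$ are odd in $z$, and $a_3$ is even in $z$;
\item $W=\partial_z$ near the boundary and near $z=0$;
\item $a_3>0$ except at the two points $(y,z)=(0,\pm1)$;
\item near $(0,-1)$ we have $a_1=a_2=1$ and $a_3=|y|^2+(z+1)^2$.
\end{itemize}
The circles $\{y=0,\,z=\pm1\}$ are closed orbits, and $z$ increases strictly along all other orbits. So a forward orbit that does not leave converges to one of these circles. Reflection in $z$ carries $W$ to $-W$. Hence an orbit that enters at $(r,y,-2)$ can only leave at $(r,y,2)$.

For small $\eps$ the open set $\{|y|<-(z+1)<\eps\}$ is forward invariant. Indeed, on its conical boundary the derivative of $|y|+z+1$ is $-|y|+2|y|^2<0$. Backward orbits from this set reach $z=-2$, so a non-empty open set of entering orbits never leaves.

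Embed $S^1\times B^{n-2}$ in the interior of $B^{n-1}$ as a tubular neighbourhood of a round circle, and extend $W$ by $\partial_z$ to $B^{n-1}\times[-2,2]$. After a diffeomorphism of $B^{n-1}$ supported in its interior, we may assume that all orbits entering through $\frac12B^{n-1}$ are trapped. The two closed orbits bound embedded discs in the levels $z=\pm1$.

Since $\chi(M)=0$, there is a nowhere vanishing vector field $V_0$ on $M$. There are finitely many disjoint copies of $B^{n-1}$, transverse to $V_0$, whose half-size balls together meet every forward orbit. To find them, cover $M$ by finitely many flow boxes and treat these in turn. Each orbit segment of a box meets the balls already chosen in a finite set, so it passes through the centre of a small horizontal ball that avoids them. Finitely many such balls suffice for the box, and they can be placed at distinct heights.

Thicken the balls to disjoint flow boxes, and replace $V_0$ in each by the appropriate constant multiple of $W$. Call the result $V$. Because entries and exits match, a forward orbit of $V$ follows an orbit of $V_0$ outside the boxes until it is trapped, and this must eventually happen. So every forward orbit converges to one of the circles. The lemma follows from Poincar\'e recurrence.
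\end{proof}

\begin{Proposition}\label{unstab}
Suppose that $\chi(M)=0$. Let $K\subset T^*M$ be a compact set with a gauge for which some disc $u$ has positive gain. If $n\geq4$, or if $n=3$ and $u$ is an embedding, then $K$ is displaceable.
\end{Proposition}

\begin{proof}
Put $\delta:=\G(u)$. Let $V$ be given by Lemma \ref{wilson}, and write its closed orbits as $\gamma_i=\partial\Delta_i$ for disjoint embedded discs $\Delta_1,\dots,\Delta_m$. By the disc theorem \cite[Chapter 8]{Hi}, any two embeddings of $m$ disjoint copies of $D$ in a connected manifold of dimension at least three are ambient isotopic. Pushing $V$ forward by a diffeomorphism, we may therefore take the discs so small that
\[\int_D\Delta_i^*\sigma+\ell(\bar\gamma_i)<\delta/2.\]

We claim that there are homotopies of discs $u_{i,t}$, with $u_{i,0}=\Delta_i$ and $\G(u_{i,1})>\delta/2$, such that for each $t$ the loops $\partial u_{i,t}$ are embedded and pairwise disjoint.

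If $n=3$, use the disc theorem to carry the $\Delta_i$ to $m$ disjoint parallel copies of $u$ that are $C^1$-close to $u$. If $n\geq4$, take any homotopies from the $\Delta_i$ to $u$ that are stationary near $t=0$, and perturb them slightly for later times. A double point of the boundary loops imposes $n$ conditions on three parameters, and a zero of their velocity imposes $n$ conditions on two parameters. So a generic perturbation has neither. This proves the claim.

Extend the isotopy of the boundary loops to an isotopy $\psi_t$ of $M$. As $\sigma$ is closed,
\[\int\Gamma_i^*\sigma-\ell(\psi_1\circ\gamma_i)-\ell(\bar\gamma_i)=\G(u_{i,1})-\int_D\Delta_i^*\sigma-\ell(\bar\gamma_i)>0.\]
Proposition \ref{crit} now applies.
\end{proof}

In dimension three we need embedded discs. We use two known results to find them. First, on a closed oriented 3-manifold the Gromov seminorm on $H_2(\,\cdot\,;\R)$ is twice the Thurston seminorm \cite[Corollary 6.18]{Ga}, and the null space of the latter is spanned by embedded spheres and tori \cite[Theorem 1]{Th}. Second, a closed 2-form on a closed manifold whose class is represented by a bounded singular cocycle has a bounded primitive on the universal cover. This observation is due to Gromov \cite{Gr}; see \cite{Ke} for a proof.

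\begin{Lemma}\label{three}
Let $n=3$ and fix a metric on $M$. If $\wt\sigma$ has no bounded primitive, then for every $R>0$ there is an embedded disc $u$ with $\int_Du^*\sigma>R\cdot{\rm length}(\partial u)$.
\end{Lemma}

\begin{proof}
We call the integral of $\sigma$ over an oriented surface its {\it flux}. We first find an embedded sphere or torus with non-zero flux.

Suppose that $M$ is orientable and there is no such surface. Then $[\sigma]$ vanishes on the null space of the Gromov seminorm. As $H_2(M;\R)$ has finite dimension, $[\sigma]$ is bounded by a multiple of this seminorm. By the Hahn--Banach theorem it is represented by a bounded cocycle. So $\wt\sigma$ has a bounded primitive, contrary to the hypothesis.

If $M$ is not orientable, we obtain such a surface in the orientation double cover. After a small perturbation it projects to a self-transverse immersion without triple points. Among all such immersions $F\to M$ of an oriented sphere or torus with non-zero flux, take one with the fewest double circles. Suppose that it has a double circle $C$.

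Cut and paste along $C$ compatibly with the orientation of $F$. The result is an immersed oriented surface $F'$ with at most two components. It has the same Euler characteristic and flux as $F$, and fewer double circles. By minimality, each component with non-zero flux has genus at least two. Since $\chi(F')\geq0$, the surface $F$ is a torus, and $F'$ consists of a surface of genus two and a sphere of zero flux.

In particular, two circles of $F$ lie over $C$. They cut $F$ into at most three pieces, so the sphere is the union of two discs $D_1,D_2\subset F$, one bounded by each circle. Now perform the other cut and paste along $C$, which interchanges $D_1$ and $D_2$ and reverses their orientations. It gives a torus with fewer double circles, and changes the flux by $-2\int_{D_1\cup D_2}\sigma=0$. This contradicts minimality. Hence $F$ is embedded.

Orient $F$ so that its flux is positive. If $F$ is a sphere, remove a very small disc from it. If $F$ is a torus, we may assume that it is two-sided, by passing if necessary to the boundary of a tubular neighbourhood. In a collar $\T^2\times(-1,1)$ consider the map
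\[y\longmapsto\big(y\bmod\Z^2,\;\eps(y_1+\sqrt2\,y_2)\big),\qquad y\in\R^2,\ |y|\leq\varrho.\]
For $\eps>0$ small enough, depending on $\varrho$, this is an embedded disc with flux $\pi\varrho^2\int_F\sigma+O(\varrho)$ and boundary length $O(\varrho)$. Take $\varrho$ large.
\end{proof}

We can now complete the proof of Theorem B.

\begin{enumerate}
\item {\it Necessity.} A section of $T^*M$ has self-intersection number $\pm\chi(M)$, so it cannot be displaced if $\chi(M)\neq0$. In the non-orientable case one argues in the orientation cover. If $k\geq e_0$ and $K_k$ is displaceable, then so is $K_{k'}$ for some $k'>k$. This set contains a smooth section, by convexity and a partition of unity. Hence $\chi(M)=0$ is necessary in both (a) and (b). The conditions on $\wt\sigma$ and on $k$ are necessary by Theorem A.

\item {\it Sufficiency for $n\geq4$.} Part (b) follows from Lemma \ref{dual} and Proposition \ref{unstab}. Part (a) follows by taking $H=\frac12|p|^2$, for which $c=\infty$.

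\item {\it Sufficiency in {\rm(a)} for $n=3$.} A compact set lies in some disc bundle $\{|p|\leq R\}$, which has the gauge $L=R|v|$. Apply Lemma \ref{three} and Proposition \ref{unstab}.

\item {\it Sufficiency in {\rm(a)} for $n=2$.} The form $\sigma$ is not exact, so $M$ is not the Klein bottle. Thus $M=\T^2$ and $\int_M\sigma\neq0$, a case already covered in \cite{BP}. It also follows from Proposition \ref{crit} with $V=\sin(2\pi y_1)\partial_{y_1}+\partial_{y_2}$ and $\psi_t(y)=y+(jt,0)$, $j\in\Z$. The left side of (\ref{ineq}) is then $j\int_M\sigma$, and the right side does not depend on $j$.
\end{enumerate}

\subsection{Examples}\label{ex}
If $\pi_1(M)$ is amenable and $[\sigma]\neq0$, then $\wt\sigma$ has no bounded primitive \cite[Corollary 5.4]{Pa}. So every compact set is stably displaceable, and it is displaceable if $\chi(M)=0$. This applies to $\Gamma\backslash G$ for any simply connected solvable group $G$ and any lattice $\Gamma$, since such a quotient is closed and parallelizable. The extension anticipated in \cite{BP} therefore holds.

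The algebraic hypothesis of \cite{BP} can fail even for nilpotent groups. It amounts to the vanishing of what is now called the Bogomolov multiplier of $\mathfrak g$; see \cite{RPN}. Take the five-dimensional algebra $L_{5,6}$, whose dual has a basis $e^1,\dots,e^5$ with
\[de^1=de^2=0,\quad de^3=-e^{12},\quad de^4=-e^{13},\quad de^5=-e^{14}-e^{23},\]
where $e^{ij}=e^i\wedge e^j$. The form $e^{23}$ is closed and not exact. If $[x,y]=0$, the coordinates $q_{ij}$ of $x\wedge y$ satisfy $q_{12}=q_{13}=q_{14}+q_{23}=0$. The Pl\"ucker relation $q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}=0$ then gives $q_{23}=0$. So $e^{23}$ vanishes on all commuting pairs, and the argument of \cite{BP} is not available. The structure constants are rational, so the group has lattices, and Theorem B applies to the quotients.

\section{Entropy of the Magnetic Flow on $\Sol$}

We recall what we need from \cite[\S\S2--3]{BP}. In left-invariant momenta $(\alpha_0,\alpha_1,\nu)$, the flow $\varphi^s$ reduces to the flow of
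\begin{equation}\label{euler}
\dot\alpha_0=\nu\alpha_0-s\alpha_1,\qquad\dot\alpha_1=s\alpha_0-\nu\alpha_1,\qquad\dot\nu=\alpha_1^2-\alpha_0^2
\end{equation}
on the unit sphere $\Ss$. This flow preserves the normalized area $dm$, and it is Hamiltonian for a multiple of $f:=s\nu+\alpha_0\alpha_1$. So almost every orbit is closed and non-constant. If $\bar\nu$ denotes the time average of $\nu$, then Theorem A of \cite{BP} gives
\begin{equation}\label{ent}
h_\mu(\varphi^s)=\int_{\Ss}|\bar\nu|\,dm.
\end{equation}
For $s>1$ the sign of $\bar\nu$ is determined in \cite[Proposition 3.2]{BP}. The following lemma does this for all $s>0$.

\begin{Lemma}\label{sign}
Let $s>0$. On a non-constant closed orbit of {\rm(\ref{euler})} in a level $f=b$ with $b\neq\pm s$, we have $\sgn\bar\nu=\sgn b$.
\end{Lemma}

\begin{proof}
Along the orbit, $\dot\nu^2=P(\nu)$ and $\ddot\nu=\frac12P'(\nu)$, where
\[P(\nu):=(1-\nu^2)^2-4(b-s\nu)^2.\]
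The function $\nu$ is not constant, since otherwise $\alpha_0^2$ and $\alpha_1^2$ would be constant too. So it oscillates between two simple roots $\nu_2<\nu_3$ of $P$. As $P(\pm1)<0$, the remaining roots are real and
\[\nu_1<-1<\nu_2<\nu_3<1<\nu_4.\]
The four roots add up to zero. Put $a:=\frac12(\nu_2+\nu_3)$, $\varrho:=\frac12(\nu_3-\nu_2)$ and $R:=\frac12(\nu_4-\nu_1)>\varrho$. Then
\[P(\nu)=\big(\varrho^2-(\nu-a)^2\big)\big(R^2-(\nu+a)^2\big).\]
Comparing linear terms gives $2a(R^2-\varrho^2)=8sb$, so $\sgn a=\sgn b$.

Writing $\nu=a+w$, we see that $\bar\nu-a$ is a positive multiple of
\[\int_{-\varrho}^{\varrho}\frac{w\,dw}{\sqrt{\varrho^2-w^2}\,\sqrt{R^2-(w+2a)^2}}.\]
Comparing the integrand at $w$ and $-w$ shows that this integral has the sign of $a$. Hence so does $\bar\nu$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Both $f$ and $dm$ are invariant. So (\ref{ent}) and Lemma \ref{sign} give
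\[h_\mu(\varphi^s)=\int_{\Ss}\bar\nu\,\sgn f\,dm=\int_{\Ss}\nu\,\sgn f\,dm.\]
Write $\alpha_0+i\alpha_1=\sqrt{1-\nu^2}\,e^{i\phi}$ and $y:=\sin2\phi$. Then $dm=d\nu\,d\phi/4\pi$ and $f=s\nu+\frac12(1-\nu^2)y$. For fixed $\phi$, the function $f$ changes sign exactly once on $[-1,1]$, from negative to positive, at
\[\nu_*=\frac{-y}{s+\sqrt{s^2+y^2}}.\]
Therefore
\[\int_{-1}^1\nu\,\sgn f\,d\nu=1-\nu_*^2=\frac{2s}{s+\sqrt{s^2+y^2}}.\]
Integrating in $\phi$ gives the stated formula, which is real-analytic for $s>0$.

Now let $y=\sin\phi$. The $s$-derivative of the integrand in Theorem C is
\[\frac{y^2}{\sqrt{s^2+y^2}\,\big(s+\sqrt{s^2+y^2}\big)^2}.\]
For $y\neq0$ this is positive and strictly decreasing in $s$, which proves strict monotonicity and strict concavity. For small $s$, the integrand is at most $1/2$ on $[0,s]$ and equals $s/y+O(s^2/y^2)$ on $[s,\pi/2]$. For large $s$, it equals $\frac12-\frac{y^2}{8s^2}+O(s^{-4})$. The two expansions follow by integration.
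\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Asselle, G. Benedetti, {\it The Lusternik--Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent bundles}, J. Topol. Anal. {\bf 8} (2016), 545--570.

\bibitem{BuP} K. Burns, G.P. Paternain, {\it Anosov magnetic flows, critical values and topological entropy}, Nonlinearity {\bf 15} (2002), 281--314.

\bibitem{BP} L.T. Butler, G.P. Paternain, {\it Magnetic flows on Sol-manifolds: dynamical and symplectic aspects}, Comm. Math. Phys. {\bf 284} (2008), 187--202; arXiv:0708.1938.

\bibitem{CFP} K. Cieliebak, U. Frauenfelder, G.P. Paternain, {\it Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. {\bf 14} (2010), 1765--1870.

\bibitem{Co} G. Contreras, {\it The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations {\bf 27} (2006), 321--395.

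\bibitem{CIPP} G. Contreras, R. Iturriaga, G.P. Paternain, M. Paternain, {\it Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. {\bf 8} (1998), 788--809.

\bibitem{EP} M. Entov, L. Polterovich, {\it Rigid subsets of symplectic manifolds}, Compos. Math. {\bf 145} (2009), 773--826.

\bibitem{Ga} D. Gabai, {\it Foliations and the topology of 3-manifolds}, J. Differential Geom. {\bf 18} (1983), 445--503.

\bibitem{GM} Y. Groman, W.J. Merry, {\it The symplectic cohomology of magnetic cotangent bundles}, arXiv:1809.01085.

\bibitem{Gr} M. Gromov, {\it K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{Hi} M.W. Hirsch, {\it Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Ke} J. K\c{e}dra, {\it Symplectically hyperbolic manifolds}, Differential Geom. Appl. {\bf 27} (2009), 455--463.

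\bibitem{LS} F. Laudenbach, J.-C. Sikorav, {\it Hamiltonian disjunction and limits of Lagrangian submanifolds}, Internat. Math. Res. Notices (1994), 161--168.

\bibitem{Me} W.J. Merry, {\it On the Rabinowitz Floer homology of twisted cotangent bundles}, Calc. Var. Partial Differential Equations {\bf 42} (2011), 355--404.

\bibitem{Pa} G.P. Paternain, {\it Magnetic rigidity of horocycle flows}, Pacific J. Math. {\bf 225} (2006), 301--323.

\bibitem{Po} L. Polterovich, {\it An obstacle to non-Lagrangian intersections}, The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, 1995, 575--586.

\bibitem{RPN} Z. Araghi Rostami, M. Parvizi, P. Niroomand, {\it The Bogomolov multiplier of Lie algebras}, arXiv:1805.05806.

\bibitem{Sc} F. Schlenk, {\it Applications of Hofer's geometry to Hamiltonian dynamics}, Comment. Math. Helv. {\bf 81} (2006), 105--121.

\bibitem{Si} J.-C. Sikorav, {\it Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. {\bf 62} (1987), 62--73.

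\bibitem{Su} D. Sullivan, {\it Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. {\bf 36} (1976), 225--255.

\bibitem{Th} W.P. Thurston, {\it A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. {\bf 59} (1986), no. 339, 99--130.

\bibitem{Vi} C. Viterbo, {\it Symplectic topology as the geometry of generating functions}, Math. Ann. {\bf 292} (1992), 685--710.

\bibitem{Wi} F.W. Wilson, {\it On the minimal sets of non-singular vector fields}, Ann. of Math. {\bf 84} (1966), 529--536.

\end{thebibliography}

\end{document}
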